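\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corl}{Corollary}

\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Divided differences of H\"older functions]{Sharp dimension estimates for divided differences of H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest possible Hausdorff dimension of the set of points where the $\alpha$-divided difference of a function in the unit ball of $\Lambda_\alpha$ stays above a level $\gamma$, either at all small scales or at a set of scales of upper density one. The answer is explicit for all $\alpha$ and $\gamma$, and it vanishes exactly when $\gamma\geq 2^{\alpha-1}$. It replaces an entropy bound of Mozolyako and Nicolau by the optimal one, and corrects it for $\alpha$ close to $1$. The main tool is a sharp inequality for the gaps of a linear set, whose extremals are the central Cantor sets.
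\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<1$. A function $f:\reals\to\reals$ belongs to the H\"older class $\Lambda_\alpha(\reals)$ when $\|f\|_\alpha=\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\alpha$ is finite. Its $\alpha$-divided differences are
\[
\Delta_\alpha(f)(x,h)=\frac{f(x+h)-f(x)}{h^\alpha},\quad x\in\reals,\ h>0.
\]
Sets of scales will be measured with $d\sigma(h)=dh/h$. We write $|E|$ for the length of $E\subset\reals$, $H^s$ for the usual Hausdorff measure, defined with the gauge $(\operatorname{diam})^s$, and $\dim$ for Hausdorff dimension. At almost every point the averages of the divided differences with respect to $\sigma$ exhibit strong cancellation; see \cite{LlN} and \cite{CLlN}. We are interested in the exceptional points where the divided differences remain large. For $0<\gamma<1$ put
\begin{align*}
F(\gamma)&=\Big\{x\in\reals:\ \liminf_{h\to0^+}\Delta_\alpha(f)(x,h)>\gamma\Big\},\\
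G(\gamma)&=\Big\{x\in\reals:\ \limsup_{h\to0^+}\frac{\sigma\{t\in[h,1]:\Delta_\alpha(f)(x,t)>\gamma\}}{\log h^{-1}}=1\Big\},
\end{align*}
and let $G^*(\gamma)$ be defined as $G(\gamma)$, with $|\Delta_\alpha(f)|$ in place of $\Delta_\alpha(f)$. Thus $F(\gamma)\subset G(\gamma)\subset G^*(\gamma)$. The sets $F(\gamma)$ and $G(\gamma)$ were introduced by Mozolyako and Nicolau. Theorem 3 of \cite{MN} states that if $\|f\|_\alpha\leq1$, then both have dimension at most
\[
\Phi(\gamma)=\frac{1+\gamma}{2}\log_2\frac{2}{1+\gamma}+\frac{1-\gamma}{2}\log_2\frac{2}{1-\gamma}.
\]
This bound comes from a sharp estimate for dyadic martingales. Our aim is to find the optimal bound for functions.

For $0<r<1/2$ let $K_r\subset[0,1]$ be the central Cantor set generated by the maps $x\mapsto rx$ and $x\mapsto rx+1-r$. It has dimension $d=\log2/\log r^{-1}$, and for $s>d$ the sum of the $s$-th powers of the lengths of its gaps is
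\[
\Sigma(s,r)=\frac{(1-2r)^s}{1-2r^s}.
\]
As $r$ goes from $0$ to $2^{-1/\alpha}$, the number $\Sigma(\alpha,r)$ increases from $1$ to $\infty$; see \eqref{e:t} below. Write
\[
L_\gamma=\big(\gamma^{-1/(1-\alpha)}-1\big)^{1-\alpha},
\]
and note that $L_\gamma>1$ exactly when $\gamma<2^{\alpha-1}$. In this range we let $D(\alpha,\gamma)$ be the dimension of the set $K_r$ for which $\Sigma(\alpha,r)=L_\gamma$. In other words, $D=D(\alpha,\gamma)$ is the only solution in $(0,\alpha)$ of
\begin{equation}\label{e:D}
\frac{(1-2^{1-1/D})^\alpha}{1-2^{1-\alpha/D}}=\big(\gamma^{-1/(1-\alpha)}-1\big)^{1-\alpha}.
\end{equation}
For $\gamma\geq2^{\alpha-1}$ we set $D(\alpha,\gamma)=0$. The function $D(\alpha,\cdot)$ is continuous, and it decreases strictly from $\alpha$ to $0$ on $(0,2^{\alpha-1}]$. For instance,
\[
D(1/2,\gamma)=\Big(2\log_2\frac{2-\sqrt2\,\gamma}{1-\sqrt2\,\gamma}\Big)^{-1},\quad 0<\gamma<1/\sqrt2.
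\]

\begin{thm}\label{t:main}
Let $0<\alpha<1$.

(a) If $\|f\|_\alpha\leq1$ and $0<\gamma<1$, then $\dim G(\gamma)\leq\dim G^*(\gamma)\leq D(\alpha,\gamma)$.

(b) Let $\|f\|_\alpha\leq1$. If $0<\gamma<2^{\alpha-1}$, then $F(\gamma)$ has zero $D(\alpha,\gamma)$-dimensional Hausdorff and packing measure. If $2^{\alpha-1}\leq\gamma<1$, then $F(\gamma)$ is at most countable.

(c) There is a nondecreasing function $f$ with $\|f\|_\alpha\leq1$ such that
\[
\dim F(\gamma)=\dim G(\gamma)=D(\alpha,\gamma)\quad\text{for every }0<\gamma<1.
\]
\end{thm}

Since the function in (c) is monotone, $D(\alpha,\gamma)$ is also the largest dimension of the set where the lower right $\alpha$-density of a positive measure $\mu$ exceeds $\gamma$, among all measures with $\mu(I)\leq|I|^\alpha$ for every interval $I$.

Let us compare $D$ with $\Phi$. We always have $D(\alpha,\gamma)<\alpha$, whereas $\Phi(\gamma)\to1$ as $\gamma\to0$. Also, $\Phi$ never vanishes on $(0,1)$. If $\alpha\leq1/2$, then $D(\alpha,\gamma)<\Phi(\gamma)$ for every $\gamma$, because $\Phi(2^{-1/2})>1/2$. On the other hand, for fixed $\gamma$ and $r$ we have $L_\gamma\to1/\gamma$ and $\Sigma(\alpha,r)\to1$ as $\alpha\to1$, so $D(\alpha,\gamma)\to1$. Hence part (c) shows that the bound $\Phi(\gamma)$ is false for $\alpha$ close to $1$. To give an example, for $\alpha=0.95$ one has $\Sigma(\alpha,1/3)<1.2<L_{0.8}$, so $F(0.8)$ may contain the middle third Cantor set, while $\Phi(0.8)<0.47$. The difficulty lies in the proof of Corollary 3 of \cite{MN}, where the dyadic estimate is applied to a subsequence $\{S_{Nn+k}\}_n$ of a dyadic martingale, which is only a $2^N$-adic martingale. Without that step the method of \cite{MN} gives the bound $\Phi(c\gamma)$ for some $c=c(\alpha)>0$, and the almost everywhere results of that paper are not affected.

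Part (a) of Theorem \ref{t:main} is a consequence of the following more stable statement.

\begin{thm}\label{t:stable}
Let $0<\alpha,\gamma<1$ and $s>D(\alpha,\gamma)$. There is $\theta=\theta(\alpha,\gamma,s)<1$ such that, whenever $\|f\|_\alpha\leq1$, the set of points $x\in\reals$ with
\begin{equation}\label{e:theta}
\limsup_{h\to0^+}\frac{\sigma\{t\in[h,1]:|\Delta_\alpha(f)(x,t)|>\gamma\}}{\log h^{-1}}\geq\theta
\end{equation}
has Hausdorff dimension at most $s$.
\end{thm}

The number $\theta$ has to depend on $\gamma$, as we explain at the end of Section 4. We do not determine the optimal dimension for a given $\theta<1$.

When the lower bound on the divided differences is required at every scale, the sets which occur can be described completely. Given $0<s<1$ and $L\geq1$, we say that $E\subset\reals$ is \emph{$(s,L)$-thin} if
\begin{equation}\label{e:thin}
\sum_{i=1}^n(x_i-x_{i-1})^s\leq L(x_n-x_0)^s\quad\text{for all points }x_0<x_1<\dots<x_n\text{ of }E.
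\end{equation}

\begin{thm}\label{t:char}
Let $0<\alpha<1$, $0<\gamma<2^{\alpha-1}$ and $D=D(\alpha,\gamma)$, and let $E\subset[0,1]$ be a nonempty compact set. There exists $f$ with $\|f\|_\alpha\leq1$ and
\[
\Delta_\alpha(f)(x,h)\geq\gamma,\quad x\in E,\ h>0,
\]
if and only if $E$ is $(\alpha,L_\gamma)$-thin. In this case $H^D(E)\leq1$, with equality if and only if $E=K_r$, $r=2^{-1/D}$.
\end{thm}

Martingales play no role in our proofs. The upper bounds all rest on the next result, which says that central Cantor sets are the largest thin sets. A set is $\delta$-separated if any two of its points are at distance at least $\delta$.

\begin{thm}\label{t:gaps}
Let $0<\alpha<1$, $0<r<2^{-1/\alpha}$ and $d=\log2/\log r^{-1}$. Let $E$ be a compact $(\alpha,\Sigma(\alpha,r))$-thin set contained in an interval of length $\ell>0$.

(a) The set $E$ is $(s,\Sigma(s,r))$-thin for every $d<s<\alpha$.

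(b) For $0<\delta\leq\ell$, every $\delta$-separated subset of $E$ has at most $C(\ell/\delta)^d$ points, where $C=C(\alpha,r)\geq1$.

(c) We have $H^d(E)\leq\ell^d$, with equality if and only if $E$ is a translate of $\ell K_r$.
\end{thm}

The set $K_r$ satisfies the hypothesis, so neither the constant in (a) nor the exponent in (b) can be lowered. Estimating the Hausdorff measure of a set by removing its gaps in order of size goes back to Besicovitch and Taylor \cite{BT}; see the survey \cite{ACM}. Conditions akin to \eqref{e:thin} appear in the work of Dyn'kin \cite{Dynkin} and in the study of weakly porous sets \cite{ALMV}. Part (a) is a self-improvement property in the spirit of Gehring's lemma \cite{Gehring}. For weights, sharp results of this kind have been obtained with Bellman functions (see for instance \cite{DW}), and our proof follows that philosophy. Its summation by parts is the one which justifies the greedy algorithm of Edmonds \cite{Edmonds}.

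We prove Theorem \ref{t:gaps} in Section 2. In Section 3 we relate thin sets to divided differences, and obtain Theorem \ref{t:char} and parts (b) and (c) of Theorem \ref{t:main}. Theorem \ref{t:stable}, and with it part (a), is proved in Section 4. In Section 5 we give the sharp estimate for functions of several variables.

\section{Proof of Theorem \ref{t:gaps}}

The gaps of a compact set $E$ are the bounded components $J$ of its complement. For a closed interval $I$ with endpoints in $E$, possibly reduced to a point, write
\[
V(I)=\sum_{J\subset I}|J|^\alpha .
\]
Subsets of thin sets are thin. A compact $(\alpha,L)$-thin set $E$ has length zero. Indeed, otherwise we could choose $x_0<\dots<x_n$ in $E$ with $|E\cap[x_{i-1},x_i]|=|E|/n$, and \eqref{e:thin} would fail for large $n$. Since $u\mapsto u^\alpha$ is subadditive, a compact set $E$ of length zero is $(\alpha,L)$-thin if and only if
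\begin{equation}\label{e:V}
V(I)\leq L|I|^\alpha\quad\text{for every closed interval $I$ with endpoints in $E$.}
\end{equation}
We need two elementary lemmas. The first one provides the extremal sets.

\begin{lemma}\label{l:cantor}
Let $0<r<2^{-1/\alpha}$ and $d=\log2/\log r^{-1}$. Then $K_r$ is $(\alpha,\Sigma(\alpha,r))$-thin and $H^d(K_r)=1$.
\end{lemma}

\begin{proof}
Put $L=\Sigma(\alpha,r)$. It suffices to check \eqref{e:V} for $I=[x,y]$, where $x<y$ are endpoints of intervals of the $n$-th generation in the construction of $K_r$. We use induction on $n$. For $n=0$ there is equality. If $x$ and $y$ both lie in $[0,r]$, or both in $[1-r,1]$, the estimate follows from the previous generation by scaling. Otherwise $u=r-x$ and $w=y-(1-r)$ belong to $[0,r]$. Since $(1-2r)^\alpha=L(1-2r^\alpha)$, the case just treated gives
\[
V([x,y])\leq L(u^\alpha+w^\alpha+1-2r^\alpha).
\]
The function $(u+w+1-2r)^\alpha-u^\alpha-w^\alpha$ decreases in each variable and equals $1-2r^\alpha$ at $u=w=r$. Hence $V([x,y])\leq L(u+w+1-2r)^\alpha=L(y-x)^\alpha$.

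The identity $H^d(K_r)=1$ is classical \cite{Hausdorff}. The natural covers give $H^d(K_r)\leq1$. The induction above, with $d$ in place of $\alpha$ and the Cantor probability measure $\mu$ in place of $V/L$, gives $\mu(I)\leq|I|^d$ for every interval $I$, and so $H^d(K_r)\geq1$.
\end{proof}

The second lemma will show that the best way to split an interval is the symmetric one.

\begin{lemma}\label{l:bellman}
Let $0<\tau<1<q$ and $t>0$. Put
\[
\lambda=\lambda(t)=\frac{\tau}{q}\cdot\frac{t^{\tau-1}-(1+2t)^{\tau-1}}{(1+2t)^{q-1}-t^{q-1}}>0,\qquad g(x)=x^\tau+\lambda x^q,
\]
and $\psi(a,b)=g(1+a+b)-g(a)-g(b)$ for $a,b\geq0$. Then $\psi(a,b)\geq\psi(t,t)$, with equality only if $a=b=t$. Moreover, there is $c_0>0$ such that $\psi(a,b)\geq\psi(t,t)+c_0$ whenever $ab=0$.
\end{lemma}

\begin{proof}
Let $0\leq b\leq a$. Using $(1+a+b)^q\geq a^q+qa^{q-1}(1+b)$, $b^q\leq a^{q-1}b$ and $b^\tau\leq1+b$, we get
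\[
\psi(a,b)\geq(1+b)\big(\lambda(q-1)a^{q-1}-1\big).
\]
By symmetry $\psi$ tends to $+\infty$ at infinity, so it attains its minimum at some point $(a,b)$. Since $g'(x)\to+\infty$ as $x\to0^+$, this point is not on the axes. Therefore
\[
g'(a)=g'(b)=g'(1+a+b).
\]
The function $g''$ has a single zero in $(0,\infty)$, so $g'$ takes no value three times. It follows that $a=b$. The equation $g'(a)=g'(1+2a)$ now reads $\lambda(a)=\lambda(t)$. With $y=\log(2+1/a)$ we have
\[
\lambda(a)=\frac{\tau}{q}\,(1+2a)^{\tau-q}\,\frac{e^{(1-\tau)y}-1}{1-e^{-(q-1)y}}.
\]
The last fraction increases with $y$, because $(e^{(1-\tau)y}-1)/y$ increases and $(1-e^{-(q-1)y})/y$ decreases. Thus $\lambda(a)$ is strictly decreasing in $a$, and $a=t$. Finally, $\psi$ also attains a minimum on the union of the axes, and this minimum is larger than $\psi(t,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gaps}]
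We may assume that $E$ has at least two points. Fix $d\leq s<\alpha$ and put
\[
L=\Sigma(\alpha,r),\qquad q=\frac1\alpha,\qquad\tau=\frac s\alpha,\qquad t=\frac{r^\alpha}{1-2r^\alpha}.
\]
Then $1+2t=(1-2r^\alpha)^{-1}$, so that
\begin{equation}\label{e:t}
(1+2t)^q-2t^q=L^q,\qquad c:=(1+2t)^\tau-2t^\tau=\frac{1-2r^s}{(1-2r^\alpha)^\tau}\geq0.
\end{equation}
(The left-hand side of the first identity increases from $1$ to $\infty$ with $t$, which gives the monotonicity of $\Sigma(\alpha,\cdot)$ used in the Introduction.) In the notation of Lemma \ref{l:bellman}, $\psi(t,t)=c+\lambda L^q$.

List the gaps of $E$ as $J_1,J_2,\dots$ in order of nonincreasing length, and let $v_n=|J_n|^\alpha$. Let $I_0$ be the convex hull of $E$. Denote by $\mathcal I_n$ the family of the $n+1$ closed intervals, some of which may be points, that remain after removing $J_1,\dots,J_n$ from $I_0$. Define
\[
A_n=\sum_{I\in\mathcal I_n}V(I)^\tau,\qquad R_n=\sum_{I\in\mathcal I_n}\big(L^q|I|-V(I)^q\big).
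\]
By \eqref{e:V}, every term of $R_n$ is nonnegative and $A_0\leq L^\tau\ell^s$.

The gap $J_n$ splits an interval $I\in\mathcal I_{n-1}$ into two intervals $I',I''\in\mathcal I_n$. Write $V(I')=a_nv_n$ and $V(I'')=b_nv_n$. Then $V(I)=(1+a_n+b_n)v_n$ and $|I|-|I'|-|I''|=v_n^q$. Hence
\begin{align*}
A_{n-1}-A_n&=v_n^\tau\big((1+a_n+b_n)^\tau-a_n^\tau-b_n^\tau\big),\\
R_{n-1}-R_n&=v_n^q\big(L^q-(1+a_n+b_n)^q+a_n^q+b_n^q\big).
\end{align*}
Set $w_0=0$, $w_n=v_n^{\tau-q}$ and $e_n=\psi(a_n,b_n)-\psi(t,t)$. The two identities combine into
\[
A_{n-1}-A_n=(c+e_n)v_n^\tau+\lambda w_n(R_{n-1}-R_n).
\]
Adding over $1\leq n\leq N$ and summing by parts, we obtain
\begin{equation}\label{e:key}
A_N+\sum_{n=1}^N(c+e_n)v_n^\tau+\lambda\sum_{n=1}^N(w_n-w_{n-1})R_{n-1}=A_0+\lambda w_NR_N .
\end{equation}
All the terms on the left are nonnegative, since $e_n\geq0$ by Lemma \ref{l:bellman} and the sequence $\{w_n\}$ is nondecreasing.

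To prove (a) and (b) we may replace $E$ by a finite subset, say with $N+1\geq2$ points. Then $\mathcal I_N$ consists of points and $R_N=0$. If $s>d$, then \eqref{e:key} gives
\[
\sum_{n=1}^N|J_n|^s\leq\frac{L^\tau}{c}\,|I_0|^s=\Sigma(s,r)|I_0|^s,
\]
which is (a). From now on $s=d$, so that $c=0$ and $\tau=qd$. Each of the $N+1$ points becomes a degenerate interval at some step, and a step creates at most two such intervals. So $a_nb_n=0$, and hence $e_n\geq c_0$, for at least $(N+1)/2$ indices $n$. If the set is $\delta$-separated, then $v_n^\tau\geq\delta^d$, and \eqref{e:key} yields $c_0\delta^d(N+1)/2\leq L^\tau\ell^d$. This proves (b).

In (c) we may assume that $E$ is infinite, so that it has infinitely many gaps. Below, $C_1$ and $C_2$ do not depend on $y$ or $N$. The left endpoints of the gaps with $v_n\geq y$ are $y^q$-separated. By (b),
\begin{equation}\label{e:count}
\#\{n:v_n\geq y\}\leq C_1y^{-\tau},\quad0<y\leq v_1.
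\end{equation}
Since $|E|=0$, it follows that
\[
R_N\leq L^q\sum_{n>N}v_n^q\leq L^qC_1\int_0^{v_N}qy^{q-1-\tau}\,dy=\frac{C_2}{w_N}.
\]
Thus the right-hand side of \eqref{e:key} is bounded, and $\sum_n(w_{n+1}-w_n)R_n<\infty$. On the other hand $w_n\to\infty$, so
\[
\sum_{n\geq1}\frac{w_{n+1}-w_n}{w_n}\geq\sum_{n\geq1}\log\frac{w_{n+1}}{w_n}=\infty.
\]
Consequently $w_NR_N\to0$ along a subsequence. By the subadditivity and the concavity of $u\mapsto u^d$,
\[
L^\tau\sum_{I\in\mathcal I_N}|I|^d\leq A_N+\sum_{I\in\mathcal I_N}\big(L^q|I|-V(I)^q\big)^d\leq A_N+(N+1)^{1-d}R_N^d .
\]
By \eqref{e:count} we have $N+1\leq2C_1v_N^{-\tau}$, so the last term is at most $(2C_1)^{1-d}(w_NR_N)^d$. The intervals of $\mathcal I_N$ cover $E$, and their total length tends to $0$. Letting $N\to\infty$ along the subsequence and using \eqref{e:key}, we arrive at
\[
L^\tau H^d(E)+\sum_{n\geq1}e_nv_n^\tau\leq A_0\leq L^\tau|I_0|^d\leq L^\tau\ell^d .
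\]
This is the inequality in (c).

If equality holds, then $|I_0|=\ell$ and $a_n=b_n=t$ for all $n$. So every interval $I$ of the construction is eventually split by a gap $J$ into two nondegenerate intervals $I',I''$, with
\[
|J|^\alpha=(1-2r^\alpha)V(I),\qquad V(I')=V(I'')=r^\alpha V(I).
\]
The gaps therefore form a full binary tree, and those of depth $k$ have length $r^k|J_1|$. As $|E|=0$, the set $E$ is a translate of $\ell K_r$. The converse follows from Lemma \ref{l:cantor}.
\end{proof}

\section{Thin sets and $\alpha$-divided differences}

From now on $p=1/(1-\alpha)$. We will use the identities $p\alpha+1=p$ and $1+L_\gamma^p=\gamma^{-p}$. The next lemma produces thin sets. It involves only a bounded range of scales, which will matter in Section 4.

\begin{lemma}\label{l:necessary}
Let $\|f\|_\alpha\leq1$, $0<\gamma\leq2^{\alpha-1}$ and $0<\delta\leq\ell$. Let $E$ be a $\delta$-separated set contained in an interval of length $\ell$. Assume that
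\[
\Delta_\alpha(f)(x,h)\geq\gamma\quad\text{for all }x\in E\text{ and }L_\gamma^{-p}\delta\leq h\leq\ell .
\]
Then $E$ is $(\alpha,L_\gamma)$-thin.
\end{lemma}

\begin{proof}
Write $L=L_\gamma\geq1$. Take $x_0<\dots<x_n$ in $E$ with $n\geq1$, and put $u=x_n-x_0$ and $h=L^{-p}u$. The hypothesis applies to the scales $x_i-x_{i-1}$ and $h$. Hence
\[
\gamma\sum_{i=1}^n(x_i-x_{i-1})^\alpha+\gamma h^\alpha\leq f(x_n+h)-f(x_0)\leq(u+h)^\alpha=\gamma^{-p\alpha}h^\alpha .
\]
Dividing by $\gamma$ we get $\sum_i(x_i-x_{i-1})^\alpha\leq(\gamma^{-p}-1)h^\alpha=L^ph^\alpha=Lu^\alpha$.
\end{proof}

In the opposite direction we have an explicit construction.

\begin{lemma}\label{l:sufficient}
Let $0<\gamma\leq2^{\alpha-1}$ and let $E$ be a nonempty compact $(\alpha,L_\gamma)$-thin set. Let $\mathcal J$ consist of the gaps of $E$ and the half-line $(\max E,\infty)$. Then the nondecreasing function
\[
f(y)=\gamma\sum_{J\in\mathcal J}|J\cap(-\infty,y)|^\alpha,\quad y\in\reals,
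\]
satisfies $\|f\|_\alpha\leq1$, and $\Delta_\alpha(f)(x,h)\geq\gamma$ for all $x\in E$ and $h>0$.
\end{lemma}

\begin{proof}
Let $x<y$. Suppose first that $x\in E$, and let $z$ be the largest point of $E\cap[x,y]$. Then
\[
f(y)-f(x)=\gamma V([x,z])+\gamma(y-z)^\alpha .
\]
Since $|E|=0$, subadditivity shows that this is at least $\gamma(y-x)^\alpha$. By \eqref{e:V} and H\"older's inequality with exponents $p$ and $1/\alpha$, it is at most
\[
\gamma L_\gamma(z-x)^\alpha+\gamma(y-z)^\alpha\leq\gamma(L_\gamma^p+1)^{1/p}(y-x)^\alpha=(y-x)^\alpha .
\]

It remains to prove that $f(y)-f(x)\leq(y-x)^\alpha$ when $x\notin E$. If $x<\min E$, this follows from the first case, because $f$ vanishes on $(-\infty,\min E]$. Otherwise $x$ lies in some $(a,b)\in\mathcal J$, and $f(\xi)=f(a)+\gamma(\xi-a)^\alpha$ on the closure of this interval. If $y\leq b$, the estimate is clear. If $y>b$, consider the function
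\[
\xi\mapsto(y-\xi)^\alpha+f(\xi)-f(y),\quad a\leq\xi\leq b.
\]
It is concave, and by the first case it is nonnegative at $a$ and at $b$. So it is nonnegative at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
If $f$ exists, Lemma \ref{l:necessary} shows that every finite subset of $E$ is $(\alpha,L_\gamma)$-thin, and hence so is $E$. The converse is Lemma \ref{l:sufficient}. Since $L_\gamma=\Sigma(\alpha,r)$ for $r=2^{-1/D}$, the last assertion is part (c) of Theorem \ref{t:gaps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part (b)]
The set $F(\gamma)$ is covered by the countably many compact sets
\[
E=\big\{x\in[j/m,(j+1)/m]:\ \Delta_\alpha(f)(x,h)\geq\gamma'\text{ for all }0<h\leq1/m\big\},
\]
where $j\in\mathbb Z$, $m\geq1$ is an integer and $\gamma'>\gamma$ is rational. If $\gamma<2^{\alpha-1}$, it is enough to use $\gamma'<2^{\alpha-1}$. Then $E$ is $(\alpha,L_{\gamma'})$-thin by Lemma \ref{l:necessary}. By part (b) of Theorem \ref{t:gaps}, its upper box dimension is at most $D(\alpha,\gamma')<D(\alpha,\gamma)$. So the Hausdorff and packing measures of $E$ in dimension $D(\alpha,\gamma)$ vanish.

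If $\gamma\geq2^{\alpha-1}$, Lemma \ref{l:necessary} at the level $2^{\alpha-1}$ shows that $E$ is $(\alpha,1)$-thin. Since $(u+w)^\alpha<u^\alpha+w^\alpha$ for $u,w>0$, such a set has at most two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part (c)]
Let $\{\gamma_n\}_{n\geq1}$ enumerate the rationals in $(0,2^{\alpha-1})$, and define $r_n$ by $\Sigma(\alpha,r_n)=L_{\gamma_n}$. By Lemma \ref{l:cantor} we can apply Lemma \ref{l:sufficient} to $K_{r_n}$ and $\gamma_n$. Let $f_n$ be the resulting function and put $g_n(y)=f_n(\min\{y,2\})$. Then $\|g_n\|_\alpha\leq1$ and $0\leq g_n\leq2$. Set $z_1=0$ and $z_n=z_{n-1}+2+(2n)^{1/\alpha}$ for $n\geq2$, and define the nondecreasing function
\[
f(y)=\sum_{n\geq1}g_n(y-z_n).
\]
The $n$-th term vanishes to the left of $[z_n,z_n+2]$ and is constant to its right. If $[x,y]$ meets at most one of these intervals, then $f(y)-f(x)\leq(y-x)^\alpha$. If it meets several and the last one has index $n$, then $f(y)-f(x)\leq2n\leq(y-x)^\alpha$. Thus $\|f\|_\alpha\leq1$.

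Whenever $\gamma_n>\gamma$, the set $F(\gamma)$ contains $z_n+K_{r_n}$, which has dimension $D(\alpha,\gamma_n)$. By continuity, $\dim G(\gamma)\geq\dim F(\gamma)\geq D(\alpha,\gamma)$. The reverse inequality is part (a), which we prove next.
\end{proof}

\section{Proof of Theorem \ref{t:stable}}

We will apply Theorem \ref{t:gaps} on long blocks of consecutive scales. The blocks are put together by a standard counting argument, of the kind used for mean porous sets \cite{KR}. We state it in $\reals^n$ for use in Section 5. Given an integer $b\geq2$, each half-open $b$-adic cube of side $b^{-k}$ is the union of $b^n$ children of side $b^{-k-1}$.

\begin{lemma}\label{l:tree}
Let $M\geq1$ and $\varepsilon>0$. Let $B_0,B_1,\dots$ be subsets of $\reals^n$ such that, for every $k$, the set $B_k$ meets at most $M$ children of each $b$-adic cube of side $b^{-k}$. Then the set of points $x$ for which
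\begin{equation}\label{e:few}
\#\{0\leq k<N:\ x\notin B_k\}\leq\varepsilon N
\end{equation}
holds for infinitely many $N$ has Hausdorff dimension at most $\log_b(2M)+n\varepsilon$.
\end{lemma}

\begin{proof}
We work inside a $b$-adic cube of side $1$. For fixed $N$ there are at most $2^N$ possibilities for the set of indices in \eqref{e:few}. The points corresponding to one of them meet at most $M^Nb^{n\varepsilon N}$ cubes of side $b^{-N}$. So the points satisfying \eqref{e:few} are covered by at most $(2Mb^{n\varepsilon})^N$ such cubes. If $s>\log_b(2M)+n\varepsilon$, then $\sum_N(2Mb^{n\varepsilon})^Nb^{-sN}<\infty$, and the set in the statement has $H^s$ measure zero.
\end{proof}

The next lemma passes from most scales to most blocks of scales.

\begin{lemma}\label{l:blocks}
Let $\|f\|_\alpha\leq1$, $0<\gamma'<\gamma<1$ and $\kappa=((\gamma-\gamma')/2)^{1/\alpha}$. For an integer $b\geq2$ put
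\begin{equation}\label{e:Bk}
B_k=\big\{x\in\reals:\ |\Delta_\alpha(f)(x,t)|\geq\gamma'\text{ for all }b^{-k-2}\leq t\leq b^{-k}\big\}.
\end{equation}
If $x$ satisfies \eqref{e:theta}, then
\[
\liminf_{N\to\infty}\frac1N\#\{0\leq k<N:\ x\notin B_k\}\leq\frac{2(1-\theta)\log b}{\kappa}.
\]
\end{lemma}

\begin{proof}
For $0<t\leq t'$ we have
\[
|\Delta_\alpha(f)(x,t')-\Delta_\alpha(f)(x,t)|\leq\Big(1-\frac t{t'}\Big)^\alpha+1-\Big(\frac t{t'}\Big)^\alpha\leq2\Big(\log\frac{t'}t\Big)^\alpha .
\]
Note that $\kappa<2\log b$. Hence, if $x\notin B_k$, the block $[b^{-k-2},b^{-k}]$ contains an interval of $\sigma$-measure $\kappa$ on which $|\Delta_\alpha(f)(x,\cdot)|\leq\gamma$. Almost every scale lies in at most two blocks. So for $b^{-N-2}<h\leq b^{-N-1}$,
\[
\kappa\,\#\{0\leq k<N:\ x\notin B_k\}\leq2\sigma\{t\in[h,1]:\ |\Delta_\alpha(f)(x,t)|\leq\gamma\}.
\]
By \eqref{e:theta}, along a sequence $h\to0$ the right-hand side is at most $2(1-\theta+o(1))(N+2)\log b$.
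\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Pick $0<\gamma'<\min\{\gamma,2^{\alpha-1}\}$ with $d=D(\alpha,\gamma')<s$. Let $L=L_{\gamma'}$, and let $C$ be the constant in part (b) of Theorem \ref{t:gaps} for $r=2^{-1/d}$. Choose an integer $b\geq\max\{2,L^p\}$ and $\varepsilon>0$ such that
\[
\log_b(8C)+d+\varepsilon\leq s.
\]
With $\kappa$ as in Lemma \ref{l:blocks}, choose $\theta<1$ such that $2(1-\theta)\log b<\kappa\varepsilon$. None of these choices depends on $f$.

Let $B_k$ be given by \eqref{e:Bk} and let $Q$ be a $b$-adic interval of length $b^{-k}$. Select a point of $B_k$ in each child of $Q$ which meets $B_k$. For a selected point $x$, the continuous function $\Delta_\alpha(f)(x,\cdot)$ has constant sign on $[b^{-k-2},b^{-k}]$. Divide the selected points into four classes, according to this sign and to the parity of the position of the child in $Q$. Each class is $b^{-k-1}$-separated, and $L^{-p}b^{-k-1}\geq b^{-k-2}$. So Lemma \ref{l:necessary}, applied to $f$ or $-f$ with $\delta=b^{-k-1}$ and $\ell=b^{-k}$, shows that each class is $(\alpha,L)$-thin. By Theorem \ref{t:gaps} it has at most $Cb^d$ points. Thus $B_k$ meets at most $M=4Cb^d$ children of $Q$.

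By Lemma \ref{l:blocks}, a point satisfying \eqref{e:theta} satisfies \eqref{e:few} for infinitely many $N$. By Lemma \ref{l:tree}, these points form a set of dimension at most $\log_b(2M)+\varepsilon\leq s$.
\end{proof}

Every point of $G^*(\gamma)$ satisfies \eqref{e:theta} for all $\theta<1$. Letting $s$ decrease to $D(\alpha,\gamma)$ we obtain part (a) of Theorem \ref{t:main}, whose proof is now complete.

We close this section by showing that $\theta$ cannot be chosen independently of $\gamma$. Take any $0<r<1/2$, let $d=\dim K_r$ and consider $f(y)=\dist(y,K_r)^\alpha$, which satisfies $\|f\|_\alpha\leq1$. Let $x\in K_r$ and $0<h\leq1$. If $t\in[h,2h]$ and $\Delta_\alpha(f)(x,t)\leq\gamma$, then $x+t$ is within distance $2\gamma^{1/\alpha}h$ of $K_r$. The set $K_r\cap[x-2h,x+4h]$ is covered by $C(r)\gamma^{-d/\alpha}$ intervals of length $\gamma^{1/\alpha}h$, so these scales $t$ have $\sigma$-measure at most $C'(r)\gamma^{(1-d)/\alpha}$. Hence, for any fixed $\theta<1$ and all small $\gamma$, condition \eqref{e:theta} holds on the whole of $K_r$, whose dimension can be arbitrarily close to $1$.

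\section{Functions of several variables}

For $f:\reals^n\to\reals$ define $\|f\|_\alpha$ as before, using the Euclidean distance. For a unit vector $e$ and $t>0$ write $\Delta_\alpha(f)(x,te)=t^{-\alpha}(f(x+te)-f(x))$. The function $D$ also gives the optimal bound in this setting, even if the direction is allowed to depend on the point.

\begin{corl}\label{c:several}
Let $0<\alpha,\gamma<1$ and let $f:\reals^n\to\reals$ satisfy $\|f\|_\alpha\leq1$. The set of points $x\in\reals^n$ for which there is a unit vector $e=e(x)$ with
\begin{equation}\label{e:dir}
\limsup_{h\to0^+}\frac{\sigma\{t\in[h,1]:|\Delta_\alpha(f)(x,te)|>\gamma\}}{\log h^{-1}}=1
\end{equation}
has Hausdorff dimension at most $n-1+D(\alpha,\gamma)$. This bound is attained.
\end{corl}

\begin{proof}
The bound is attained by $f(x)=f_0(x_1)$, where $f_0$ is the function in part (c) of Theorem \ref{t:main}, because $\dim(A\times\reals^{n-1})\geq\dim A+n-1$ for nonempty $A\subset\reals$.

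For the upper estimate fix $0<\gamma'<\gamma_2<\gamma_1<\gamma$ with $\gamma'<2^{\alpha-1}$. Let $d=D(\alpha,\gamma')$, and let $L$ and $C$ be as in the proof of Theorem \ref{t:stable}. Since
\[
|\Delta_\alpha(f)(x,te)-\Delta_\alpha(f)(x,te')|\leq|e-e'|^\alpha,
\]
we may restrict $e$ to a finite set of directions if we replace $\gamma$ by $\gamma_1$ in \eqref{e:dir}. After a rotation, it is enough to treat the first coordinate vector $e=e_1$. Put $T=\sqrt n\,(2/(\gamma_2-\gamma'))^{1/\alpha}$, fix an integer $m\geq1+L^pT$, and for an integer $b\geq m$ let
\[
B_k=\big\{x\in\reals^n:\ |\Delta_\alpha(f)(x,te_1)|\geq\gamma_2\text{ for all }b^{-k-2}\leq t\leq b^{-k}\big\}.
\]

The children of a $b$-adic cube of side $b^{-k}$ form $b^{n-1}$ rows parallel to $e_1$. Fix a row, select a point $x\in B_k$ in each of its children which meets $B_k$, and let $\tilde x$ be the orthogonal projection of $x$ on the axis of the row. For $t\geq Tb^{-k-1}$,
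\[
|\Delta_\alpha(f)(\tilde x,te_1)-\Delta_\alpha(f)(x,te_1)|\leq2\big(\sqrt n\,b^{-k-1}/t\big)^\alpha\leq\gamma_2-\gamma'.
\]
So $|\Delta_\alpha(f)(\tilde x,te_1)|\geq\gamma'$ for $Tb^{-k-1}\leq t\leq b^{-k}$, with constant sign. Divide the points $\tilde x$ into $2m$ classes, according to this sign and to the position of the child modulo $m$. Lemma \ref{l:necessary} applies to each class and to the restriction of $\pm f$ to the axis, with $\delta=(m-1)b^{-k-1}$ and $\ell=b^{-k}$. By Theorem \ref{t:gaps}, each class has at most $Cb^d$ points. Thus $B_k$ meets at most $M=2mCb^{n-1+d}$ children of the cube.

Now apply Lemma \ref{l:blocks} on the lines parallel to $e_1$, with levels $\gamma_2<\gamma_1$ and $\theta=1$. It shows that, for every $\varepsilon>0$, the points under consideration satisfy \eqref{e:few} for infinitely many $N$. By Lemma \ref{l:tree} they form a set of dimension at most $n-1+d+\log_b(4mC)$. To finish, let $b\to\infty$ and then let $\gamma'$ increase to $\min\{\gamma,2^{\alpha-1}\}$.
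\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMV} T.~C. Anderson, J. Lehrb\"ack, C. Mudarra and A.~V. V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, arXiv:2209.06284.

\bibitem{ACM} N. Angelini, C. Cabrelli and U. Molter, \emph{Same gaps, different sets: a survey on complementary sets and their dimensions}, arXiv:2610.28960.

\bibitem{BT} A.~S. Besicovitch and S.~J. Taylor, \emph{On the complementary intervals of a linear closed set of zero Lebesgue measure}, J. London Math. Soc. \textbf{29} (1954), 449--459.

\bibitem{CLlN} A.~J. Castro, J.~G. Llorente and A. Nicolau, \emph{Oscillation of generalized differences of H\"older and Zygmund functions}, arXiv:1610.08155.

\bibitem{DW} M. Dindo\v{s} and T. Wall, \emph{The sharp $A_p$ constant for weights in a reverse-H\"older class}, arXiv:0709.0243.

\bibitem{Dynkin} E.~M. Dyn'kin, \emph{Free interpolation sets for H\"older classes}, Math. USSR Sb. \textbf{37} (1980), 97--117.

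\bibitem{Edmonds} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 69--87.

\bibitem{Gehring} F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{Hausdorff} F. Hausdorff, \emph{Dimension und \"au\ss eres Ma\ss}, Math. Ann. \textbf{79} (1919), 157--179.

\bibitem{KR} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. \textbf{309} (1997), 593--609.

\bibitem{LlN} J.~G. Llorente and A. Nicolau, \emph{Oscillation of H\"older continuous functions}, Real Anal. Exchange \textbf{39} (2013/14), 305--322.

\bibitem{MN} P. Mozolyako and A. Nicolau, \emph{Oscillation of functions in the H\"older class}, arXiv:1905.04911 (2019). All statements and numbering quoted here refer to this preprint.

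\end{thebibliography}

\end{document}
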